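# Second Order Stochastic Gravity on Conformal Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a second order Langevin equation for Euclidean gravity, on a closed manifold of dimension $d\ge3$, from which the conformal factor decouples exactly for every inertia $\Delta T>0$. Covariance and detailed balance force the Einstein drift to be evaluated on a metric of constant scalar curvature in each conformal class. Two elliptic equations then fix the Weyl restoring force and the propagation speed. With a noise that is white in stochastic time and covariantly smoothed in space, the full nonlinear equation has a unique local solution. Near a strictly stable Einstein metric other than the round sphere, the solution converges exponentially if $\hbar=0$. For small $\hbar>0$ it stays near that metric, modulo diffeomorphisms, for a time $e^{c/\hbar}$ with high probability. The ultraviolet cutoff is kept fixed.

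## 1 Introduction

Baulieu, Ciambelli and Wu [1] have argued that the observables of stochastically quantized gravity should depend only on conformal classes of metrics. They use a second order extension [2] of the Parisi–Wu equation [3], in which a leaf $\Sigma$ moves in the stochastic time $\tau$ with an inertia $\Delta T$. For $\Delta T=0$ they freeze the conformal factor and obtain an equation for the unimodular metric. For $\Delta T\ne0$ a term couples the speeds of these two fields. Their argument then requires this term to be negligible, and the opposite regime is left open.

In this paper we obtain an exact decoupling for all $\Delta T>0$, with no such approximation, and we prove that the resulting equation defines a stochastic process. This requires changing the equation of [1], because freezing the conformal factor gives an ill-posed problem for $d>2$. There are three results.

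- **(I)** Constant scalar curvature is the only covariant choice of conformal factor for which the traceless Einstein drift derives from an action.
- **(II)** The corresponding second order Langevin equation closes on conformal classes. With a covariant cutoff on the noise, it has a unique local solution.
- **(III)** Strictly stable Einstein metrics other than the round sphere are attractors at $\hbar=0$, and are metastable for exponentially long times at small $\hbar$.

Representing a conformal class by a metric of constant scalar curvature is an old idea. It appears in the conformal method for the constraints [4] and in the Euclidean path integral of Gibbons, Hawking and Perry [5]. At $\Delta T=\hbar=0$ our equation is, up to normalization, Fischer's conformal Ricci flow [6]. Hamiltonian dynamics on conformal classes with an elliptically fixed lapse occurs in [7], and damped-wave energies near Einstein metrics are central to [8]. Dai, Kong and Liu [9] studied a deterministic damped hyperbolic flow that does not descend to conformal classes. Stepanov and Tsyganok [10] recently made the first order traceless Ricci flow well posed by a different nonlocal correction.

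On the stochastic side, the constructions of [11] take place inside one conformal class, and the Ricci flow of [12] has a purely homothetic noise. The treatment of tensorial noise in [13] is formal. To our knowledge, no existence or long-time theorem was available for a second order Langevin equation of Einstein gravity in $d\ge3$.

Section 2 fixes the variables and examines the frozen conformal factor. Section 3 proves (I). The Langevin equation is derived in Section 4, and (II) is proved in Section 5. Section 6 proves (III), and Section 7 lists what remains open. Appendix A contains the general existence argument.

## 2 Unimodular decomposition of the stochastic bulk

Let $\Sigma$ be closed and connected, with $d\geq3$, and write $m\equiv\Delta T$. A $\tau$-independent shift is removed by comoving coordinates, so we set it to zero. We fix a smooth background metric $b$, with Levi-Civita connection $\partial$ and Sobolev norms $\|\cdot\|_n$.

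### Speed of a leaf

Write $g=e^{2\phi}\hat g$ with $\det(b^{-1}\hat g)=1$, so that $\hat g$ labels the conformal class. Then

$$\partial_\tau g=2gk+2Ng,\qquad k\equiv\tfrac12\hat g^{-1}\partial_\tau\hat g,\qquad N\equiv\partial_\tau\phi. \tag{2.1}$$

The speed $k^\mu{}_\nu$ is traceless, $g$-symmetric and Weyl invariant. The function $N$ is the coefficient of the Weyl restoring force.

The symbols $\nabla$, $\mathrm{div}$, $\Delta=\nabla^\mu\nabla_\mu$ and $dv$ refer to $g$. A superscript $T$ denotes the symmetric traceless part, and $E\equiv\mathrm{Ric}^T$. Both $k$ and $E$ are differentiated in $\tau$ as mixed tensors. We put $(\mathring Ru)_{\mu\nu}=R_{\mu\alpha\nu\beta}u^{\alpha\beta}$.

For a variation $\delta g=2gu+2\omega g$ with $u$ traceless, the standard formulas [14] are

$$\delta R=2\big(\mathrm{div}\,\mathrm{div}\,u-\langle E,u\rangle\big)-2\big((d-1)\Delta\omega+R\omega\big), \tag{2.2}$$

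$$\delta R_{\mu\nu}=\big(-\Delta u-2\mathring Ru+\mathrm{Ric}\,u+u\,\mathrm{Ric}\big)_{\mu\nu}+2\nabla_{(\mu}(\mathrm{div}\,u)_{\nu)}-(d-2)\nabla_\mu\nabla_\nu\omega-g_{\mu\nu}\Delta\omega. \tag{2.3}$$

We also need the identities

$$\mathrm{div}\,E=\frac{d-2}{2d}\nabla R,\qquad \mathrm{div}(\nabla\nabla w)^T=\frac{d-1}{d}\nabla\Delta w+\mathrm{Ric}\,\nabla w. \tag{2.4}$$

### The frozen conformal factor

In these variables the traceless equation of [1] reads

$$m\big(\partial_\tau k+4Nk+2(k^2)^T\big)+k=-\tfrac12\mathcal NE+\text{noise}, \tag{2.5}$$

where $\mathcal N>0$ is a kernel factor. The term $4Nk$ is the obstruction found in [1]. Freezing $\phi$ removes it, but $E$ still depends on the frozen function.

Freezing also leaves an unstable mode. Linearize about a flat torus with $\phi$ and $\mathcal N$ constant, and take

$$u_{\mu\nu}=\big(\xi_\mu\xi_\nu/|\xi|^2-\delta_{\mu\nu}/d\big)\,e^{\lambda\tau}\cos(\xi\cdot x).$$

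Equation (2.3) gives $\delta E=-\frac{d-2}{d}|\xi|^2u$, and hence

$$m\lambda^2+\lambda=\frac{d-2}{2d}\,\mathcal N|\xi|^2.$$

The positive root grows at least linearly in $|\xi|$. The linearized problem is therefore ill posed in Sobolev spaces for every $m\ge0$. For $m=0$ this is the known failure of parabolicity of the traceless Ricci flow [10, 15]. Inertia does not cure it.

## 3 The covariant choice of the conformal factor

To obtain an equation on conformal classes we must say on which metric $g_c\in c$ the drift is evaluated. Let $c\mapsto g_c$ be a smooth choice on a connected open set of smooth classes. We call it covariant if $g_{f^*c}=f^*g_c$ for diffeomorphisms $f$ near the identity.

The traceless Einstein force is the one-form

$$\alpha_c(u)=\int\langle E(g_c),u\rangle\,dv_{g_c}.$$

Detailed balance requires this force to derive from an action, whatever kernel multiplies it. Thus $\alpha$ must be closed.

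**(I)** *If the choice is covariant and $\alpha$ is closed, every $g_c$ has constant scalar curvature. Conversely, if every $g_c$ has constant scalar curvature and unit volume, then $\alpha=dS$ with $S(c)=-\frac12\int R\,dv$.*

To see this, take a path $c(s)$ and the flow $f_t$ of a vector field $\xi$, and form the family $f_t^*c(s)$. By covariance, $\alpha(\partial_s)$ does not depend on $t$. Closedness then shows that $\alpha(\partial_t)$ does not depend on $s$. At $t=0$, equation (2.4) gives

$$\alpha(\partial_t)=\int\langle E,\nabla\xi\rangle\,dv=-\frac{d-2}{2d}\int\xi(R)\,dv.$$

Since $\xi$ is arbitrary, the one-form density $\mu=dR\otimes dv$ is the same for all classes in the set.

Applying this to $f_t^*c$ gives $f_t^*\mu=\mu$, so $\pounds_\xi\mu=0$ for every $\xi$. Given a point $x$, choose $\xi$ with $\xi(x)=0$ and $\partial_\nu\xi^\alpha(x)=\delta^\alpha_\nu$. Then $\pounds_\xi\mu=(d+1)\mu$ at $x$. Hence $\mu=0$ and $R$ is constant.

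For the converse, (2.2) gives $\delta S=\alpha(u)-\frac{d-2}{2}\int R\,\omega\,dv$. The last term vanishes when $R$ is constant and the volume is fixed. This proves (I).

We call $g$ *admissible* if it has unit volume and constant scalar curvature $\rho$, and if

$$L\equiv(d-1)\Delta+\rho$$

is invertible on functions of mean zero. By (2.2) and the implicit function theorem, each nearby class then contains exactly one nearby admissible metric. A variation $u$ of the class changes its conformal factor by the solution of

$$L\omega=\mathrm{div}\,\mathrm{div}\,u-\langle E,u\rangle+\int\langle E,u\rangle\,dv,\qquad\int\omega\,dv=0. \tag{3.1}$$

Every class with nonpositive Yamabe constant contains exactly one admissible metric [16]. In a positive class we follow the branch selected by the initial data. Every unit-volume Einstein metric except the round sphere is admissible, by the Lichnerowicz–Obata eigenvalue bound [14].

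## 4 The Langevin equation on conformal classes

From now on $g$ is the admissible metric of the class $\hat g$. Consider the Lagrangian

$$\mathcal L(\hat g,k)=\frac m2\int|k|^2dv-S.$$

Since $\delta k=\partial_\tau u+2[k,u]$, its variation is

$$\delta\mathcal L=m\int\langle k,\partial_\tau u\rangle\,dv+\frac{md}{2}\int\omega|k|^2dv-\int\langle E,u\rangle\,dv.$$

Let $w$ be the function of mean one with $Lw=\frac{md}2|k|^2+\text{const}$. The self-adjointness of $L$ and (3.1) turn the last two terms into $\int\langle(\nabla\nabla w)^T-wE,u\rangle\,dv$.

Adding friction and noise to the Euler–Lagrange equation, we obtain

$$\begin{aligned}
\partial_\tau g&=2gk+2Ng,\\
m(\partial_\tau k+d\,Nk)+k&=(\nabla\nabla w)^T-wE+\sqrt{2\hbar}\,\eta,\\
LN&=\mathrm{div}\,\mathrm{div}\,k-\langle E,k\rangle+\text{const},\qquad \textstyle\int N\,dv=0,\\
Lw&=\tfrac{md}2|k|^2+\text{const},\qquad \textstyle\int w\,dv=1.
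\end{aligned}\tag{4.1}$$

Here "const" means independent of $x$. At $\hbar=0$ the stationary solutions are exactly the admissible Einstein metrics.

We smooth the noise covariantly, following the idea of [17]. Let $V$ be the bundle of traceless $b$-symmetric endomorphisms, and write $\hat g=be^{2h}$ with $h$ a section of $V$. The map

$$U_gu=e^{-d\phi/2}\,e^{-h}ue^{h}$$

is unitary from $L^2(V,dv_b)$ onto the traceless $g$-symmetric tensors in $L^2(dv)$. For a cylindrical Wiener process $B$ on $L^2(V,dv_b)$ we set

$$\eta\,d\tau=Q_gU_g\,dB,\qquad Q_g=(1-\ell^2\Delta)^{-p}. \tag{4.2}$$

We fix a length $\ell>0$, an even integer $r>d/2+3$ and an integer $p\ge r$. The noise coefficient depends only on $g$, which is differentiable in $\tau$. The Itô and Stratonovich readings therefore agree.

System (4.1) is a closed equation for the Weyl invariant pair $(\hat g,k)$, because $\phi$, $N$ and $w$ are functions of this pair. A term $Nk$ is still present, but it carries no independent field. The bulk metric can be any $e^{2\omega(x,\tau)}g$, with any dynamics for $\omega$, and each sample path of $\hat g$ is unchanged. In this sense the conformal factor is an exact spectator.

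The function $w$ also decouples the longitudinal sector. Differentiating the connection along (2.1) gives

$$(\partial_\tau+d\,N)\,\mathrm{div}\,k=\mathrm{div}(\partial_\tau k+d\,Nk)-\tfrac12\nabla|k|^2. \tag{4.3}$$

By (2.4), the force $(\nabla\nabla w)^T-wE$ has divergence $\frac1d\nabla Lw=\frac m2\nabla|k|^2$. The two gradients cancel, so $J=\mathrm{div}\,k$ obeys

$$m(\partial_\tau+d\,N)J+J=\sqrt{2\hbar}\,\mathrm{div}\,\eta. \tag{4.4}$$

Thus $J$ is one derivative smoother than its definition suggests. The existence proof rests on this gain.

By a *solution* we mean an adapted process $(g,k)$, continuous in $H^{r+2}\times H^{r+1}$, that satisfies (4.1) with $g$ admissible and $w>0$. The last condition expresses hyperbolicity, since $w/m$ is the squared propagation speed. It holds for leaves at rest, where $w=1$, and whenever $m|k|^2$ is small.

**(II)** *Let $\Delta T>0$ and $\hbar\ge0$. For smooth initial data with $g$ admissible and $w>0$, a solution exists up to an almost surely positive stopping time. Two solutions with the same data and the same $B$ agree as long as both exist. Diffeomorphisms map solutions to solutions.*

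The last assertion can be checked at once. Every operator in (4.1), and also $Q_g$, commutes with a pull-back $f^*$. Hence $f^*(g,k)$ solves (4.1) with $dB'=U_{f^*g}^{-1}f^*U_g\,dB$. The integrand is adapted and unitary, so $B'$ is again a cylindrical Wiener process by Lévy's characterization. The same argument shows that a change of $b$ only replaces $B$ by another Wiener process.

## 5 Hyperbolic form and existence of the process

We embed (4.1) in a larger first order system, solve that system, and then show that the added constraints propagate. The auxiliary variables are modelled on the BSSN and Z4 formulations of the Einstein equations [18].

### The enlarged system

Put $v=\partial_\tau h$. Then $k=\Theta(h)v$, where $\Theta(h)$ is a pointwise isomorphism from $V$ onto the traceless $\hat g$-symmetric tensors. Define

$$\psi=\partial h,\qquad\Phi=\partial\phi,\qquad W[h]_\nu=\hat g^{\alpha\beta}\partial_\alpha\hat g_{\beta\nu}.$$

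Because $\hat g$ is unimodular,

$$R_{\mu\nu}=-\tfrac12\hat g^{\alpha\beta}\partial_\alpha\partial_\beta\hat g_{\mu\nu}+\partial_{(\mu}W[h]_{\nu)}-(d-2)\partial_{(\mu}\Phi_{\nu)}-\hat g_{\mu\nu}\hat g^{\alpha\beta}\partial_\alpha\Phi_\beta+\dots,$$

where the dots are a pointwise function of $(h,\psi,\Phi)$. Direct differentiation gives

$$\partial_\tau W[h]=2\,\mathrm{div}\,k+q,$$

where $q(h,\psi,\Phi,v)$ is pointwise and linear in $v$.

Now regard $W$ and $J$ as independent one-forms, and set

$$Z=W-W[h],\qquad\chi=J-\mathrm{div}\,k,\qquad\tilde R=R+\mathrm{div}\,Z,\qquad\tilde E=E+(\nabla Z)^T.$$

With $Y=W-(d-2)\Phi$, the formula for the Ricci tensor gives

$$\begin{aligned}
\tilde R&=g^{\alpha\beta}\partial_\alpha\big(W_\beta-2(d-1)\Phi_\beta\big)+\dots,\\
\Theta^{-1}\tilde E&=-g^{\alpha\beta}\big(\partial_\alpha\psi_\beta+P_\beta(h)\,\partial_\alpha Y\big)+\dots.
\end{aligned}\tag{5.1}$$

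The $P_\beta(h)$ are pointwise linear maps, and the dots are smooth pointwise functions of $(h,\phi,\psi,\Phi,W)$.

Finally, treat $\psi$ and $\Phi$ as independent too, and use them in place of $\partial h$ and $\partial\phi$ everywhere. The unknown is $X=(h,\phi,\psi,\Phi,W,v,J)$. It evolves by (4.4) and

$$\partial_\tau h=v,\quad\partial_\tau\psi=\partial v,\quad\partial_\tau\phi=N,\quad\partial_\tau\Phi=\partial N,\quad\partial_\tau W=2J+q,$$

$$m(\partial_\tau k+d\,Nk)+k=(\nabla\nabla w)^T-w\tilde E+\sqrt{2\hbar}\,\eta. \tag{5.2}$$

The last equation is read as an equation for $v$, projected onto $V$. The scalars $N$ and $w$ keep their means $0$ and $1$, and are now defined by

$$(d-1)\Delta N+\tilde RN-\tfrac{d-2}2\langle Z,\nabla N\rangle=\mathrm{div}\,J-\langle\tilde E,k\rangle-\langle Z,\mathrm{div}\,k\rangle+\text{const}, \tag{5.3}$$

$$(d-1)\Delta w+\rho w=\tfrac{md}2|k|^2+\text{const},\qquad\rho\equiv\int\tilde R\,dv. \tag{5.4}$$

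### Solving the enlarged system

We verify the hypotheses of Appendix A. Let $X$ range over a small $H^r$ ball centred at the initial data, and let $n\in\{r,r+1,r+2\}$.

At the centre, (5.3) and (5.4) reduce to the elliptic equations in (4.1). They therefore remain uniquely solvable on the ball, with $w$ bounded below. The source and coefficients of (5.3) lie in $H^{n-1}$, and those of (5.4) lie in $H^n$. The elliptic estimate and Moser's product and commutator inequalities [19] give

$$\|N\|_{n+1}+\|w\|_{n+2}\le C(1+\|X\|_n).$$

The bound is linear because at most one factor in each term needs more than the $H^r$ norm. In particular, $\partial N$ and $\nabla\nabla w$ are terms of order zero.

For the noise, let $j=\lfloor d/2\rfloor+1\le r-3$. The inclusion $L^2\to H^{-j}$ is Hilbert–Schmidt, and $U_g$ is bounded on $H^{-j}$. The operator $1-\ell^2\Delta$ has coefficients in $H^{r-1}$. It is an isomorphism $H^{i+2}\to H^i$ for $-j\le i\le r-1$ at the centre (see [20] for metrics of finite regularity), and hence on the ball.

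The first $p-1$ factors of $Q_g$ therefore map $H^{-j}$ uniformly into $H^{r+1}$. The last factor reaches $H^{n+1}$ with a constant linear in $\|X\|_n$. Thus

$$\|Q_gU_g\|_{\mathrm{HS}(L^2,H^{n+1})}\le C(1+\|X\|_n).$$

This controls both $\eta$ and $\mathrm{div}\,\eta$. All these maps are smooth in $X$, being built from products, pointwise functions and operator inversions.

The remaining first order terms are $\partial_\alpha v$ in the equation for $\psi_\alpha$, and $\frac wm g^{\alpha\beta}(\partial_\alpha\psi_\beta+P_\beta\partial_\alpha Y)$ in the equation for $v$. Set $\Psi_\alpha=\psi_\alpha+P_\alpha Y$ and define

$$G(X',X')=m|v'|^2+wg^{\alpha\beta}\langle\Psi'_\alpha,\Psi'_\beta\rangle+|h'|^2+|\phi'|^2+|\Phi'|^2+|W'|^2+|J'|^2.$$

This form is positive definite. Paired with the principal symbol in the direction $\xi$, it gives

$$wg^{\alpha\beta}\xi_\alpha\big(\langle v',\Psi''_\beta\rangle+\langle\Psi'_\beta,v''\rangle\big),$$

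which is symmetric in $X'$ and $X''$. By (5.4), $G$ is a smooth map from $H^{r-1}$ to $H^{r-1}$. Appendix A now gives a unique local solution, continuous in $H^{r+1}$ and locally bounded in $H^{r+2}$.

### Propagation of the constraints

Take initial data that satisfy the defining relations. The equations give $\psi=\partial h$ and $\Phi=\partial\phi$ at all times, so all operators are the geometric ones of $g$. The volume stays equal to one, and

$$\partial_\tau Z=2\chi.$$

Differentiating the connection gives

$$\partial_\tau\,\mathrm{div}\,Z=2\,\mathrm{div}\,\chi-2\langle k,\nabla Z\rangle-2N\,\mathrm{div}\,Z-2\langle Z,\mathrm{div}\,k\rangle+(d-2)\langle Z,\nabla N\rangle.$$

Adding (2.2) and using (5.3), we find that $\partial_\tau\tilde R$ is independent of $x$. Hence $R=\rho-\mathrm{div}\,Z$.

Using this in (2.4), together with (5.4), we get

$$\mathrm{div}\big((\nabla\nabla w)^T-wE\big)=\tfrac m2\nabla|k|^2-\tfrac1d(\mathrm{div}\,Z)\nabla w+\tfrac{d-2}{2d}\,w\nabla\mathrm{div}\,Z.$$

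Commuting derivatives also gives

$$\mathrm{div}(\nabla Z)^T=\tfrac12(\Delta Z+\mathrm{Ric}\,Z)+\tfrac{d-2}{2d}\nabla\mathrm{div}\,Z.$$

Now subtract the divergence of (5.2) from (4.4), using (4.3). The noise cancels, and so do the terms in $\nabla\mathrm{div}\,Z$. What remains is

$$m(\partial_\tau+d\,N)\chi_\nu+\chi_\nu=\tfrac12w(\Delta Z+\mathrm{Ric}\,Z)_\nu+\nabla_{(\mu}Z_{\nu)}\nabla^\mu w.$$

Together with $\partial_\tau Z=2\chi$, this is a homogeneous wave equation. Consider

$$\mathcal C=\int\big(m|\chi|^2+\tfrac14w|\nabla Z|^2+|Z|^2\big)dv.$$

In $d\mathcal C$ the second derivatives of $Z$ cancel after an integration by parts. On the ball, $w$ is an Itô process in $H^{r-1}$ with bounded drift and diffusion. Hence $d\mathcal C\le C\,\mathcal C\,d\tau+dM$ for a martingale $M$.

Since $\mathcal C(0)=0$, taking expectations and applying Gronwall's lemma gives $\mathcal C=0$. Thus $Z=\chi=0$, and $(g,k)$ solves (4.1).

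Conversely, let $(g,k)$ be any solution of (4.1). Its divergence $J$ solves the linear equation (4.4), so $J$ is continuous in $H^{r+1}$. It therefore defines a solution of the enlarged system that is continuous in $H^{r+1}$, and uniqueness follows from Appendix A. This completes the proof of (II).

## 6 Observables near an Einstein metric

Let $g_*$ be an admissible Einstein metric and take $b=g_*$. The operator $\Delta_E=-\Delta-2\mathring R$ of $g_*$ preserves transverse traceless (TT) tensors. We assume that $g_*$ is *strictly stable*, meaning that $\Delta_E$ is positive on them. All closed hyperbolic manifolds qualify, as do all spherical space forms other than the sphere [14].

Set $n=r+1$, $J=\mathrm{div}\,k$, and

$$\delta=\|g-b\|_{n+1}+\|k\|_n+\|J\|_n,\qquad y=\|k\|_n+\|E\|_{n-1}+\|J\|_n.$$

Let $\bar\delta$ be the infimum of $\delta(f^*g,f^*k)$ over smooth diffeomorphisms $f$. It is a function of $(\hat g,k)$ that is invariant under diffeomorphisms, and so is an observable in the sense of [1].

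**(III)** *For every $\Delta T>0$ there are $\varepsilon_0,c,C>0$, depending also on $g_*$ and the regulator, with the following property. Take smooth admissible data with $\delta\le\varepsilon\le\varepsilon_0$.*

*(a) If $\hbar=0$, the solution is global and $y(\tau)\le C\varepsilon e^{-c\tau}$. Moreover, $g$ converges exponentially in $H^n$ to a metric isometric to $g_*$.*

*(b) If $0<\hbar\le c\varepsilon^2$, then for every $\tau\geq0$*

$$\mathbb P\big(\text{the solution exists and has }\bar\delta\le C\varepsilon\text{ on all of }[0,\tau]\big)\ \ge\ 1-(1+\tau)\,e^{-c\varepsilon^2/\hbar}. \tag{6.1}$$

We derive three estimates, valid while $\delta\le\delta_0$ for a small $\delta_0$. In this region $y\le C\delta$. By Section 5 and Appendix A, the solution exists at least until $\delta$ reaches $\delta_0$.

### Energy

The elliptic equations in (4.1) give

$$\|N\|_{n+1}\le C(\|J\|_n+y^2),\qquad\|w-1\|_{n+2}\le Cy^2.$$

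Let $\Pi$ be the finite-rank projection onto the nonpositive eigenspaces of $\Delta_E$, acting on all two-tensors. Choose $a_0$ so that $\mathcal A=\Delta_E+a_0\Pi$ is positive.

By strict stability, the range of $\Pi$ is orthogonal to the TT tensors of $b$. The $L^2$ distance from $k$ to these tensors is controlled by its $b$-divergence, $b$-trace and $b$-antisymmetric part, by York's decomposition [4]. Hence $\|\Pi k\|_{n-1}\le C(\|J\|_n+\delta y)$.

Put $\mathcal A_g=\mathcal A-\partial_\alpha\gamma^{\alpha\beta}\partial_\beta$ with $\gamma=g^{-1}-b^{-1}$. This operator is self-adjoint and positive for the $L^2$ product $(\cdot,\cdot)$ of $b$. Equations (4.1), (4.4) and (2.3) become

$$\begin{aligned}
m\,dk&=(-k-wE+f_1)\,d\tau+\sqrt{2\hbar}\,Q_gU_g\,dB, & \|f_1\|_n&\le Cy^2,\\
m\,dJ&=(-J+f_2)\,d\tau+\sqrt{2\hbar}\,\mathrm{div}\,Q_gU_g\,dB, & \|f_2\|_n&\le Cy^2,\\
\partial_\tau E&=\mathcal A_gk+f_3, & \|f_3\|_{n-1}&\le C(\delta y+\|J\|_n).
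\end{aligned}$$

In the last line, the terms $\frac{2\rho}{d}k$ from (2.3) cancel against the variation of the inverse metric.

Let $z=\mathcal A^{r/2}k$ and $e=\mathcal A^{r/2}E$. The operator $\mathcal A^{r/2}$ is a differential operator with scalar principal symbol, plus a smoothing operator. Commuting it through $w$ costs $O(y^3)$ in $H^1$. Commuting it through $\mathcal A_g$ costs $O(\delta y)$ in $L^2$.

For small $\theta>0$ and any $a\ge1$, the energy

$$\mathcal E=m(\mathcal A_gz,z)+(we,e)+2\theta m(z,e)+a\|J\|_n^2$$

is equivalent to $y^2$. We apply Itô's formula, which is legitimate because $X$ is locally bounded in $H^{n+1}$.

The top order terms $\mp2(\mathcal A_gz,we)$ cancel. In $C^0$, we have $\partial_\tau\gamma=O(y)$, while $w$ has drift $O(y^2+\hbar)$ and diffusion $O(\sqrt\hbar\,y)$. The drift of $\mathcal E$ is therefore at most

$$-2(1-\theta m)(\mathcal A_gz,z)-2\theta(we,e)-2\theta(z,e)-\frac{2a}m\|J\|_n^2+Cy\|J\|_n+C_a(\delta y^2+\hbar).$$

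Choose $\theta$ small, so that the first three terms are negative definite. Then choose $a$ large, to absorb $y\|J\|_n$, and finally choose $\delta_0$ small. We obtain

$$d\mathcal E\le(-2c\,\mathcal E+C\hbar)\,d\tau+dM,\qquad d\langle M\rangle\le C\hbar\,\mathcal E\,d\tau, \tag{6.2}$$

with $M$ a continuous martingale. The constants involve $U_g$ only through its unitarity.

### Control of the metric

The $\tau$-derivatives of $\phi$ in $H^{n+1}$, and of $W$ and $h$ in $H^n$, are all $O(y)$. The second line of (5.1) is an elliptic equation for $h$, whose lower order terms vanish at $g=b$. It gives

$$\|h\|_{n+1}\le C\big(\|E\|_{n-1}+\|W\|_n+\|\phi\|_{n+1}+\|h\|_n\big).$$

Therefore

$$\delta(\tau)\le C\Big(\delta(0)+y(\tau)+\int_0^\tau y\,d\tau'\Big). \tag{6.3}$$

### Control modulo diffeomorphisms

We claim that

$$\bar\delta\le Cy. \tag{6.4}$$

We use the slice theorem [21] in the following form. If $g$ is close to $b$ in $H^{n+1}$, there is an $H^{n+2}$ diffeomorphism $f$ near the identity such that $u=f^*g-b$ is small in $H^{n+1}$ and has zero $b$-divergence.

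Constant scalar curvature and unit volume give

$$\big(\Delta_b+\rho_*/d\big)\,\mathrm{tr}\,u=\text{const}+O(\|u\|_{n+1}^2)\ \text{ in }H^{n-1},\qquad\int\mathrm{tr}\,u\,dv_b=O(\|u\|_{n+1}^2).$$

By the Lichnerowicz bound, $\rho_*/d$ is not a nonzero eigenvalue of $-\Delta_b$. So $\mathrm{tr}\,u$ is quadratically small in $H^{n+1}$, and $u$ equals its TT part up to a quadratic error. Then (2.3) gives

$$f^*E=\tfrac12\Delta_Eu^{TT}+O(\|u\|_{n+1}^2)\quad\text{in }H^{n-1}.$$

Strict stability yields $\|u\|_{n+1}\le C\|E\|_{n-1}$. Pull-back by $f$ is uniformly bounded on $H^{n-1}$ and $H^n$. Approximating $f$ by smooth diffeomorphisms proves (6.4).

### 6.1 $\hbar=0$

By (6.2), $y\le C\varepsilon e^{-c\tau}$. By (6.3), $\delta\le C\varepsilon$, which is less than $\delta_0$ for small $\varepsilon_0$. The solution therefore never leaves the region where the estimates hold, and it is global.

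Since $\|\partial_\tau g\|_n\le Cy$, the metric converges exponentially in $H^n$. Its limit has $E=0$ and, by weak compactness, lies within $C\varepsilon$ of $b$ in $H^{n+1}$. The slice estimate applied to the limit gives $u=0$. This proves (III)(a).

### 6.2 $\hbar\neq0$

The noise makes the leaf wander along its diffeomorphism orbit, so $\delta$ cannot be expected to stay small. We therefore work in steps of bounded length and change the background between steps.

For any $\lambda,x>0$, the exponential martingale inequality states that

$$\mathbb P\Big(\sup_\tau\big(M-\tfrac\lambda2\langle M\rangle\big)\ge x\Big)\le e^{-\lambda x}.$$

Take $\lambda=2c/(C\hbar)$, with the constants of (6.2), and $x=\varepsilon^2$. Outside an event of probability $e^{-c'\varepsilon^2/\hbar}$, we then have

$$\mathcal E(\tau)+c\int_0^\tau\mathcal E\,d\tau'\le\mathcal E(0)+C\hbar\tau+\varepsilon^2$$

until $\delta$ reaches $\delta_0$.

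Fix a duration $\vartheta\ge2$, and assume $\hbar\le\varepsilon^2/\vartheta$. For $\tau\le\vartheta$ it follows that

$$y(\tau)^2+\int_0^\tau y^2\,d\tau'\le C_1\varepsilon^2,$$

with $C_1$ independent of $\vartheta$ and $\varepsilon$. By (6.3), $\delta\le C\sqrt\vartheta\,\varepsilon$. If $\varepsilon_0$ is small in terms of $\vartheta$, this is below $\delta_0$, and the solution exists on all of $[0,\vartheta]$.

Let $\tau_1$ be the first time $\tau\ge1$ at which $y^2\le C_1\varepsilon^2/(\vartheta-1)$. The integral bound shows that $\tau_1\le\vartheta$. By (6.4), we can fix $\vartheta$ so large, independently of $\varepsilon$, that $\bar\delta(\tau_1)\le\varepsilon/2$.

Choose the first $f$ in a fixed countable dense set of smooth diffeomorphisms for which $\delta(f^*g,f^*k)\le\varepsilon$ at time $\tau_1$. This choice is measurable. Restart with the background $(f^{-1})^*g_*$, keeping the same $B$ and the same map $g\mapsto U_g$.

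The state at $\tau_1$ lies in $H^{r+2}$, as Appendix A requires. The map $U_g$ is still a smooth pointwise function of the new variables, so Section 5 applies. By covariance, the constants in (6.2)–(6.4) are unchanged.

Each step lasts at least one unit of time and fails with conditional probability at most $e^{-c'\varepsilon^2/\hbar}$. At most $1+\tau$ steps are needed to cover $[0,\tau]$. This proves (6.1) and completes (III).

At the linearized level the cutoff can be removed, and the fluctuations are explicit. Longitudinal variations, completed by (3.1), are diffeomorphisms and drop out of $\delta E$. For $\ell=0$, a TT mode $u_\lambda$ with eigenvalue $\lambda>0$ obeys

$$m\,\partial_\tau^2u_\lambda+\partial_\tau u_\lambda+\lambda u_\lambda=\sqrt{2\hbar}\,\eta_\lambda.$$

This damped oscillator relaxes to a Gaussian law of variance $\hbar/\lambda$. The linearized theory thus yields the Euclidean graviton propagator $\hbar\Delta_E^{-1}$ for every $\Delta T$, and no growing conformal mode appears.

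## 7 Conclusion

The principle proposed in [1], that stochastic gravity should be a theory of conformal classes, can be realized exactly for all $\Delta T>0$. The conformal factor must be fixed by constant scalar curvature, and the acceleration used here is the one derived from the resulting kinetic energy. No hierarchy between the acceleration and the term $Nk$ is needed. The equation is covariant and locally well posed, and near strictly stable Einstein metrics its solutions persist for times exponentially long in $1/\hbar$.

The results concern (4.1), which differs from (2.5) in the choice of conformal factor and in terms quadratic in the speed. The nonlinear theorems hold at fixed $\ell>0$ and $\Delta T>0$, and we have not taken either parameter to zero. They do not cover the round sphere, or the evolution after admissibility or the condition $w>0$ is lost. We make no claim about a nonlinear equilibrium at $\tau=\infty$ or about the emergence of Lorentz time.

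## Appendix A. On symmetrizable stochastic systems

We adapt the mollifier method for hyperbolic systems [19]; see [22] for related stochastic results. Here the symmetrizer is nonlocal and is itself an Itô process, so we give the argument.

Consider, for sections of a Euclidean bundle over $\Sigma$,

$$dX=\big(A^\mu(X)\partial_\mu X+F(X)\big)d\tau+\sigma(X)\,dB. \tag{A.1}$$

Let $r>d/2+3$ be even, and assume the following on a ball of $H^r$.

1. For $n=r,r+1,r+2$, the maps $A^\mu$ and $F$ take $H^n$ to $H^n$, and $\sigma$ takes $H^n$ to $\mathrm{HS}(L^2,H^n)$. They are locally Lipschitz, with norms at most $C(1+\|X\|_n)$. For $n=r$ they are Lipschitz on the ball.
2. There is a uniformly positive symmetric matrix field $G(X)$ with $GA^\mu$ symmetric. Near the ball it is a $C^2$ map $H^{r-1}\to H^{r-1}$ with bounded derivatives.

*Then for initial data in $H^{r+2}$, possibly random, and in the concentric ball of half the radius, (A.1) has a solution until it leaves that half ball. The solution is adapted, continuous in $H^{r+1}$ and locally bounded in $H^{r+2}$. It is pathwise unique among solutions continuous in $H^{r+1}$.*

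By conditioning, we may assume that $\|X(0)\|_{r+2}$ is bounded. Multiply $A^\mu$, $F$ and $\sigma$ by a Lipschitz cutoff in the $H^r$ norm, equal to one on the half ball and zero near the boundary of the ball. The hypotheses are preserved, and it suffices to solve the truncated equation for all time.

Let $D=(1-\Delta_b)^{1/2}$ and $I_\epsilon=(1-\epsilon\Delta_b)^{-1}$. Replace $A\partial X$ by $I_\epsilon A\partial I_\epsilon X$. The result is a stochastic differential equation in $H^{r+2}$ with locally Lipschitz coefficients of linear growth. It has a global solution $X^\epsilon$, which stays in the ball.

For $s=r+2$, put $\mathcal E_s=(GD^sX,D^sX)$ with $X=X^\epsilon$. The principal contribution to its drift is twice

$$\big([I_\epsilon,G]D^sX,\ D^sA\partial I_\epsilon X\big)+\big(GD^sI_\epsilon X,\ A\partial D^sI_\epsilon X\big)+\big(GD^sI_\epsilon X,\ [D^s,A\partial]I_\epsilon X\big).$$

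Each term is at most $C(1+\mathcal E_s)$, uniformly in $\epsilon$:

- For the first, $[I_\epsilon,G]=\epsilon I_\epsilon[\Delta_b,G]I_\epsilon$ maps $L^2$ to $H^1$ with norm at most $C\|G\|_{C^2}$. Also $\|A\partial I_\epsilon X\|_{s-1}\le C(1+\|X\|_s)$.
- For the second, integrate by parts and use the symmetry of $GA^\mu$.
- For the third, use Moser's estimate $\|[D^s,A\partial]u\|_0\le C(\|A\|_{C^1}\|u\|_s+\|A\|_s\|u\|_{C^1})$.

On the ball, $X^\epsilon$ has bounded drift and diffusion in $H^{r-1}$. By hypothesis 2, so does $G(X^\epsilon)$. The terms containing $dG$, $F$ and $\sigma$, including all Itô corrections, therefore obey the same bound. Thus

$$d\mathcal E_s\le C(1+\mathcal E_s)\,d\tau+dM,\qquad d\langle M\rangle\le C(1+\mathcal E_s)^2d\tau.$$

The Burkholder–Davis–Gundy and Gronwall inequalities give, for every $\tau_0$,

$$\sup_\epsilon\ \mathbb E\sup_{\tau\le\tau_0}\|X^\epsilon\|_{r+2}^2<\infty. \tag{A.2}$$

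Next, $X^\epsilon$ solves the truncated equation up to a drift error of size $C\sqrt\epsilon\,(1+\|X^\epsilon\|_{r+2})$ in $H^r$. Stop $X^\epsilon$ and $X^{\epsilon'}$ when either $H^{r+2}$ norm reaches $K$. Apply the same estimates, now without mollifiers, to

$$\big(G(X^\epsilon)D^r(X^\epsilon-X^{\epsilon'}),\ D^r(X^\epsilon-X^{\epsilon'})\big).$$

The only new term is controlled by

$$\big\|\big(A(X^\epsilon)-A(X^{\epsilon'})\big)\partial X^{\epsilon'}\big\|_r\le C\|X^{\epsilon'}\|_{r+1}\|X^\epsilon-X^{\epsilon'}\|_r.$$

Up to the stopping time, this gives $\mathbb E\sup\|X^\epsilon-X^{\epsilon'}\|_r^2\le C_K(\epsilon+\epsilon')$.

By (A.2), the stopping occurs before $\tau_0$ with probability at most $C/K^2$. So $X^\epsilon$ is Cauchy in probability in $C([0,\tau_0];H^r)$, and by interpolation in $C([0,\tau_0];H^{r+1})$. The limit solves the truncated equation, and it satisfies (A.2) by Fatou's lemma.

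For two exact solutions the error terms are absent, and it is enough to stop their $H^{r+1}$ norms. The same estimate then shows that they agree. If the hypotheses hold near every point of an open set, cover it by countably many balls and apply this at the first time the solutions could separate. Uniqueness then holds throughout the set.
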